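\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\providecommand{\sym}{\operatorname{sym}}

\begin{document}

\title[A short proof of the convolution formula]{A short proof of the convolution formula for generalized Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Balkanova--Frolenkov spectral decomposition for sums of generalized Dirichlet $L$-functions from one finite identity, Poisson summation and the Kuznetsov formula for ordinary Kloosterman sums. Mellin transforms, the Lerch zeta function, generalized Kloosterman sums and Selberg's identity are not needed.
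\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is concerned with smooth averages of the generalized Dirichlet $L$-functions
\begin{equation}\label{eq:L}
\mathscr{L}_{n}(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{q=1}^{\infty}\frac{\rho_q(n)}{q^{s}},\qquad n\in\Z,
\end{equation}
where
\begin{equation*}
\rho_q(n):=\#\{x\Mod{2q}:x^2\equiv n\Mod{4q}\}.
\end{equation*}
These functions are holomorphic for $\Re s>1$, see \cite[Proposition~3]{Z}. Our aim is a short proof of the following result of Balkanova and Frolenkov \cite[Theorem~1.1]{BF}. The spectral notation is theirs and is recalled in Section~\ref{sec:notation}.

\begin{thm}\label{thm:main}
Let $l$ be a positive integer and let $\omega$ be a smooth function with compact support in $(0,\infty)$. For $\Re s>1$ we have
\begin{equation}\label{eq:main}
\sum_{n=1}^{\infty}\omega(n)\mathscr{L}_{n^2-4l^2}(s)=MT(s)+Z_C(s)+Z_H(s)+Z_D(s),
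\end{equation}
where
\begin{align*}
MT(s)&=\sigma_{-s}(l^2)\frac{\zeta(2s)}{\zeta(1+s)}\int_0^{\infty}\omega(x)dx,\\
Z_C(s)&=\frac{\zeta(s)}{\pi^{1/2+s}}\int_{-\infty}^{\infty}\frac{\sigma_{2ir}(l^2)}{l^{2ir}}
\frac{\zeta(s+2ir)\zeta(s-2ir)}{|\zeta(1+2ir)|^2}h(\omega;s;r)dr,\\
Z_H(s)&=\pi^{1/2-s}\sum_{k\geq 6}g(\omega;s;k)\sum_{j\leq \vartheta(k)}\alpha_{j,k}t_{j,k}(l^2)L(\sym^2u_{j,k},s),\\
Z_D(s)&=\pi^{1/2-s}\sum_{j}\alpha_jt_j(l^2)L(\sym^2u_j,s)h(\omega;s;\kappa_j),
\end{align*}
and the weight functions are
\begin{align}
f(\omega;s;x)&=\frac{2}{\pi^{1/2}}\left(\frac{x}{4l}\right)^{s}\int_{0}^{\infty}\omega(y)\cos\left(\frac{xy}{2l}\right)dy,\label{eq:f}\\
g(\omega;s;k)&=\pi(-1)^k\int_{0}^{\infty}J_{2k-1}(x)f(\omega;s;x)\frac{dx}{x},\notag\\
h(\omega;s;r)&=\pi\int_{0}^{\infty}k_0(x,ir)f(\omega;s;x)\frac{dx}{x}.\notag
\end{align}
\end{thm}

For applications to prime geodesics and to averages of central values, see \cite{BF,BFR}.

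The only earlier proof known to us is the original one. It uses Mellin inversion, Weil's bound, a shift of contour and the functional equation of the Lerch zeta function to reach generalized Kloosterman sums. Selberg's identity and the Hecke relations then extend the Kuznetsov formula to these sums. The factor $1/\zeta(s)$ in \eqref{eq:L} is carried throughout, and a separate computation cancels it in each of the four terms of \eqref{eq:main}. A second Mellin inversion brings the weight to the form \eqref{eq:f}.

We cancel $1/\zeta(s)$ once, at the start, by writing fractions in lowest terms. Poisson summation then leads to the ordinary Kloosterman sums $S(l^2,b^2;c)$, already weighted by \eqref{eq:f}. The frequency $b=0$ gives $MT(s)$. For $b\neq0$ the classical Kuznetsov formula, which is also the input of \cite{BF}, produces Hecke eigenvalues at $b^2$. The sum of these over $b$ is the symmetric square $L$-function by definition.

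The individual steps have appeared before. First, the finite identity (Lemma~\ref{lem:finite}) is equivalent to \cite[Lemma~4.1]{BF1}, and the change of variable in its proof is taken from there. Second, for $l=1$ Soundararajan and Young \cite[Lemma~2.3, Theorem~1.3]{SY} obtained that identity from Selberg's and combined it with Poisson summation at $s=1$, where convergence is delicate. Our equation \eqref{eq:poisson} is their formula, for general $l$ and in a region of absolute convergence. Third, Balkanova \cite{Bal} used the identity, with the Lerch zeta function, to treat the average over $l$. Finally, Deng and Wu \cite{DW} used it with Poisson summation in the opposite direction, passing from spectral averages to the functions \eqref{eq:L}. The contribution of this note is the observation that these steps suffice for Theorem~\ref{thm:main} and make the rest of the original argument unnecessary.

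The whole computation consists of Lemma~\ref{lem:finite} and Section~\ref{sec:formula}. The last two sections check, by standard arguments, that the spectral side converges and is holomorphic for $\Re s>1$. The proof in \cite{BF} needs this fact too, and uses it without giving details.

\section{Notation}\label{sec:notation}

We write $e(x)=\exp(2\pi ix)$, $\sigma_s(n)=\sum_{d|n}d^s$ and
\begin{equation*}
k_0(x,v):=\frac{J_{2v}(x)-J_{-2v}(x)}{2\cos\pi(1/2+v)}.
\end{equation*}

All cusp forms are for the full modular group $\Gamma$. Let $\{u_j\}$ be an orthonormal Hecke basis of Maass cusp forms, with Laplace eigenvalues $1/4+\kappa_j^2$, $\kappa_j>0$. Let $\{u_{j,k}:j\leq\vartheta(k)\}$ be an orthonormal Hecke basis of holomorphic cusp forms of weight $2k$. The Hecke eigenvalues $t_j(n)$, $t_{j,k}(n)$ are real, and for $z=x+iy$
\begin{align*}
u_j(z)&=\sqrt{y}\sum_{n\neq0}\varrho_j(n)K_{i\kappa_j}(2\pi|n|y)e(nx),\\
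u_{j,k}(z)&=\varrho_{j,k}(1)\sum_{n=1}^{\infty}t_{j,k}(n)n^{k-1/2}e(nz),
\end{align*}
with $\varrho_j(n)=\varrho_j(1)t_j(n)$ for $n\geq1$. Put
\begin{equation*}
\alpha_j:=\frac{|\varrho_j(1)|^2}{\cosh\pi\kappa_j},\qquad
\alpha_{j,k}:=\frac{16\Gamma(2k)}{(4\pi)^{2k+1}}|\varrho_{j,k}(1)|^2.
\end{equation*}

In order to treat the three parts of the spectrum together, let $\U$ be the disjoint union of $\{u_j\}$, $\{u_{j,k}\}$ and $\R\setminus\{0\}$. The following table defines a measure $du$ on $\U$, coefficients $t_u(n)$, and a Bessel kernel $B_u$ of order $\nu_u$.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
u&du&t_u(n)&B_u(x)&\nu_u\\ \hline
u_j&\text{mass }\alpha_j&t_j(n)&\pi k_0(x,i\kappa_j)&2i\kappa_j\\
u_{j,k}&\text{mass }\alpha_{j,k}&t_{j,k}(n)&\pi(-1)^kJ_{2k-1}(x)&2k-1\\
r&\pi^{-1}|\zeta(1+2ir)|^{-2}dr&n^{-ir}\sigma_{2ir}(n)&\pi k_0(x,ir)&2ir
\end{array}
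\end{equation*}
For $u\in\U$ and $\Re s>1$ let
\begin{equation*}
\widehat{\phi}(u):=\int_0^{\infty}B_u(x)\phi(x)\frac{dx}{x},\qquad
L_u(s):=\zeta(2s)\sum_{b=1}^{\infty}\frac{t_u(b^2)}{b^s}.
\end{equation*}
If $u$ is a cusp form, then $L(\sym^2u,s):=L_u(s)$. If $u=r$, then
\begin{equation*}
L_r(s)=\zeta(s)\zeta(s+2ir)\zeta(s-2ir),
\end{equation*}
as one sees by taking $X=p^{-s}$ and $w=p^{2ir}$ in
\begin{equation*}
\sum_{a=0}^{\infty}(w^{-a}+w^{1-a}+\dots+w^{a})X^a=\frac{1+X}{(1-wX)(1-X/w)}.
\end{equation*}
With the abbreviation $f_s(x):=f(\omega;s;x)$ we therefore have
\begin{equation}\label{eq:Z}
Z_C(s)+Z_H(s)+Z_D(s)=\pi^{1/2-s}\int_{\U}t_u(l^2)L_u(s)\widehat{f_s}(u)du.
\end{equation}
Note that $f_s(x)=(x/4l)^s\psi(x)$, where $\psi$ is a Schwartz function on $\R$ that does not depend on $s$. Implied constants may depend on $l$ and $\omega$.

\section{Kloosterman sums}

As usual,
\begin{equation*}
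S(m,n;c):=\sideset{}{^*}\sum_{a\Mod{c}}e\left(\frac{am+\overline{a}n}{c}\right),
\end{equation*}
where the star means $(a,c)=1$, and $a\overline{a}\equiv1\Mod{c}$. We estimate these sums only by the trivial bound $|S(m,n;c)|\leq c$.

\begin{lem}\label{lem:finite}
For all integers $m,n$ and $q\geq1$ we have
\begin{equation}\label{eq:finite}
\rho_q(n^2-4m)=\sum_{c|q}\frac{1}{c}\sum_{b\Mod{c}}S(m,b^2;c)e\left(\frac{bn}{c}\right).
\end{equation}
\end{lem}
\begin{proof}
Any solution of $x^2\equiv n^2-4m\Mod{4q}$ has the form $x=2y+n$. Hence $\rho_q(n^2-4m)$ counts the roots of $P(y)=y^2+ny+m$ modulo $q$. We detect the condition $q|P(y)$ by additive characters and write each fraction with denominator $q$ in lowest terms $a/c$. This gives
\begin{equation*}
\rho_q(n^2-4m)=\sum_{c|q}\frac{1}{c}\ \sideset{}{^*}\sum_{a\Mod{c}}\ \sum_{y\Mod{c}}e\left(\frac{aP(y)}{c}\right).
\end{equation*}
Now put $b=ay$, so that $aP(y)\equiv am+\overline{a}b^2+bn\Mod{c}$.
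\end{proof}

\begin{lem}[Kuznetsov trace formula]\label{lem:kuz}
Suppose that $\phi\in C^3(0,\infty)$ and that for some $\epsilon>0$
\begin{equation*}
x^a\phi^{(a)}(x)\ll\min(x^{1/2+\epsilon},x^{-1-\epsilon}),\qquad a=0,1,2,3.
\end{equation*}
Then for positive integers $m,n$
\begin{equation*}
\sum_{c=1}^{\infty}\frac{S(m,n;c)}{c}\phi\left(\frac{4\pi\sqrt{mn}}{c}\right)=\int_{\U}t_u(m)t_u(n)\widehat{\phi}(u)du.
\end{equation*}
\end{lem}
\begin{proof}
This is the classical formula of \cite{K}, in the normalization of \cite[Lemma~1]{Mot}.
\end{proof}

\section{Convolution formula}\label{sec:formula}

Here we prove \eqref{eq:main} for $\Re s>2$.

The term of \eqref{eq:finite} indexed by $c$ does not depend on $q$ and has modulus at most $c$. Thus summing \eqref{eq:finite} against $q^{-s}$ produces a factor $\zeta(s)$, which cancels the denominator in \eqref{eq:L}:
\begin{equation*}
\mathscr{L}_{n^2-4l^2}(s)=\zeta(2s)\sum_{c=1}^{\infty}\frac{1}{c^{1+s}}\sum_{b\Mod{c}}S(l^2,b^2;c)e\left(\frac{bn}{c}\right).
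\end{equation*}
Let $W(\xi):=\int_0^{\infty}\omega(y)e(\xi y)dy$. Poisson summation gives
\begin{equation*}
\sum_{n=1}^{\infty}\omega(n)e\left(\frac{bn}{c}\right)=\sum_{v\in\Z}W\left(\frac{b+vc}{c}\right),
\end{equation*}
and consequently
\begin{equation}\label{eq:poisson}
\sum_{n=1}^{\infty}\omega(n)\mathscr{L}_{n^2-4l^2}(s)=\zeta(2s)\sum_{c=1}^{\infty}\sum_{b\in\Z}\frac{S(l^2,b^2;c)}{c^{1+s}}W\left(\frac{b}{c}\right).
\end{equation}
Since $\sum_b|W(b/c)|\ll c$ and $\Re s>2$, the double series converges absolutely. So we may sum over $c$ first.

For $b=0$ we have the Ramanujan sum $S(l^2,0;c)=\sum_{d|(c,l^2)}d\mu(c/d)$. This frequency therefore contributes
\begin{equation*}
\zeta(2s)W(0)\frac{\sigma_{-s}(l^2)}{\zeta(1+s)}=MT(s).
\end{equation*}

For $b\geq1$ we combine $b$ with $-b$. The definition \eqref{eq:f} at $x=4\pi lb/c$ reads
\begin{equation*}
\frac{W(b/c)+W(-b/c)}{c^s}=\frac{\pi^{1/2-s}}{b^s}f_s\left(\frac{4\pi lb}{c}\right).
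\end{equation*}
As $f_s$ is $x^s$ times a Schwartz function, Lemma~\ref{lem:kuz} applies to it. Hence the nonzero frequencies contribute
\begin{multline*}
\pi^{1/2-s}\zeta(2s)\sum_{b=1}^{\infty}\frac{1}{b^s}\sum_{c=1}^{\infty}\frac{S(l^2,b^2;c)}{c}f_s\left(\frac{4\pi lb}{c}\right)\\
=\pi^{1/2-s}\zeta(2s)\sum_{b=1}^{\infty}\int_{\U}t_u(l^2)\frac{t_u(b^2)}{b^s}\widehat{f_s}(u)du.
\end{multline*}
The last expression converges absolutely by Lemma~\ref{lem:conv}, whose proof is independent of this section. Summing over $b$ under the integral sign, we obtain \eqref{eq:Z}. This proves \eqref{eq:main} for $\Re s>2$.

\section{Decay of the weight functions}

The functions $g$ and $h$ can be bounded simultaneously by the familiar device of integrating by parts with Bessel's equation.

\begin{lem}\label{lem:decay}
For each $u\in\U$ the function $\widehat{f_s}(u)$ is holomorphic in $\Re s>0$. Uniformly in $u$, and locally uniformly in $s$,
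\begin{equation*}
\widehat{f_s}(u)\ll\min(|\nu_u|^{-1},|\nu_u|^{-4}).
\end{equation*}
\end{lem}
\begin{proof}
For $x>0$ we have $|J_{2k-1}(x)|\leq1$, and Poisson's integral gives
\begin{equation*}
|J_{2ir}(x)|\leq\frac{\sqrt{\pi}}{|\Gamma(1/2+2ir)|}=\sqrt{\cosh2\pi r},
\end{equation*}
see \cite[Eqs.~10.14.1, 10.9.4, 5.4.4]{HMF}. The denominator of $k_0(x,ir)$ has modulus $2|\sinh\pi r|$. Thus
\begin{equation}\label{eq:B}
B_u(x)\ll1+|\nu_u|^{-1}
\end{equation}
uniformly in $x$ and $u$. This proves the holomorphy, and the estimate for $|\nu_u|\leq1$.

Let $D:=(x\,d/dx)^2+x^2$. Bessel's equation states that $DB_u=\nu_u^2B_u$. The operator $D$ is symmetric with respect to $dx/x$. It maps $x^s\psi$ to $x^s\psi_1$, where $\psi_1=(s+x\,d/dx)^2\psi+x^2\psi$ is again a Schwartz function and is polynomial in $s$. For fixed $u$ we have $xB_u'(x)\ll_u1+x$, because $xJ_\nu'=\nu J_\nu-xJ_{\nu+1}$. Hence integration by parts leaves no boundary terms, and
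\begin{equation*}
\nu_u^{4}\widehat{f_s}(u)=\int_0^{\infty}B_u(x)(D^2f_s)(x)\frac{dx}{x}.
\end{equation*}
For $|\nu_u|\geq1$ the right-hand side is $O(1)$ by \eqref{eq:B}.
\end{proof}

\section{Analytic continuation}

\begin{lem}\label{lem:conv}
For every compact subset $\mathcal{K}$ of the half-plane $\Re s>1$
\begin{equation}\label{eq:conv}
\int_{\U}\sum_{b=1}^{\infty}\sup_{s\in\mathcal{K}}\left|t_u(l^2)\frac{t_u(b^2)}{b^s}\widehat{f_s}(u)\right|du<\infty.
\end{equation}
\end{lem}
\begin{proof}
On the continuous spectrum $|t_r(n)|\leq\sigma_0(n)$. Moreover, we have $1/\zeta(1+2ir)\ll|r|$ for all real $r$, by the pole at $r=0$ and \cite[Section~3.6]{T}. So this part of \eqref{eq:conv} is finite by Lemma~\ref{lem:decay}.

For a cusp form $u$ of mass $\alpha_u$ we use the classical mean square bound
\begin{equation}\label{eq:meansq}
\alpha_u\sum_{n\leq N}t_u(n)^2\ll|\nu_u|N,\qquad N\geq1.
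\end{equation}
For $u=u_j$ the left-hand side is $O(\kappa_j+N)$ by \cite[Theorem~3.2]{I}. For $u=u_{j,k}$ the same argument runs as follows. The strip $0\leq x<1$, $y>Y$ covers $\Gamma\backslash\mathbf{H}$ at most $1+10/Y$ times \cite[Lemma~2.10]{I}. Integrating $y^{2k-2}|u_{j,k}|^2$ over this strip with $Y=1/(4\pi N)$, we get
\begin{equation*}
\frac{\pi^2\alpha_{j,k}}{\Gamma(2k)}\sum_{n=1}^{\infty}t_{j,k}(n)^2\int_{n/N}^{\infty}v^{2k-2}\exp(-v)dv\ll N.
\end{equation*}
For $n\leq N$ the integral is at least $\Gamma(2k-1)/2$, and \eqref{eq:meansq} follows.

M\"obius inversion of the Hecke relation $t_u(b)^2=\sum_{d|b}t_u(d^2)$ gives $|t_u(b^2)|\leq\sum_{d|b}t_u(d)^2$. We also have the trivial bound $|t_u(l^2)|\leq\sigma_1(l^2)/l$. With $\beta:=\min_{s\in\mathcal{K}}\Re s>1$, partial summation in \eqref{eq:meansq} yields
\begin{equation*}
\alpha_u|t_u(l^2)|\sum_{b=1}^{\infty}\frac{|t_u(b^2)|}{b^{\beta}}\ll\zeta(\beta)\,\alpha_u\sum_{d=1}^{\infty}\frac{t_u(d)^2}{d^{\beta}}\ll_{\beta}|\nu_u|.
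\end{equation*}
By Lemma~\ref{lem:decay} the cusp forms contribute $O(\sum_u|\nu_u|^{-3})$ to \eqref{eq:conv}. This is finite, since by Weyl's law and $\vartheta(k)\ll k$ there are $O(T^2)$ of them with $|\nu_u|\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:decay} and \ref{lem:conv} and Morera's theorem, the function \eqref{eq:Z} is holomorphic for $\Re s>1$. So are $MT(s)$ and the finite sum on the left of \eqref{eq:main}. The two sides of \eqref{eq:main} agree for $\Re s>2$ by Section~\ref{sec:formula}, and hence for all $\Re s>1$.
\end{proof}

\begin{rem}
The proof uses only that $l>0$ and $l^2\in\Z$. Taking $l=\sqrt{m}$, we obtain the same formula for the discriminants $n^2-4m$ with any integer $m\geq1$.
\end{rem}

\end{document}
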